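\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\HH{\mathbb S}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\OO{\mathcal O}
\def\pp{\mathfrak p}
\def\eb{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Id{\operatorname{Id}}
\def\Re{\operatorname{Re}}
\def\divv{\operatorname{div}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Non-collinear $v$-representability]{The $v$-representability problem for non-collinear spin densities in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J10, 35B45, 35R30, 81V70}
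\keywords{Spin density functional theory, $v$-representability, Kohn--Sham potential, matrix potentials, a priori estimates}

\begin{document}
\begin{abstract}
We determine which positive definite spin density matrices come from mixed ground states of $N$ fermions in the three-dimensional space or on a three-dimensional torus. Such a matrix $R$ is produced by a locally square integrable scalar potential and Zeeman field if and only if $R\in H^2_{loc}$ and $\sqrt R\in H^1$. The criterion is the same with and without the Coulomb repulsion, so the exact non-collinear Kohn--Sham potential exists for every ground state whose spin density matrix is positive definite. On the torus, we also find the optimal integrability of the potential and show that the criterion fails for fully polarized densities, even real analytic ones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
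Let $\Omega$ be either $\R^3$ or a torus $\T_L=\R^3/L\mathbb Z^3$. We consider the Schr\"odinger operator
\begin{equation}\label{1.H}
H(U)=\sum_{j=1}^N\big(-\Delta_{x_j}+U(x_j)\big)+\sum_{i<j}w(x_i-x_j)
\end{equation}
on the fermionic space $\bigwedge^NL^2(\Omega;\C^q)$, $q\ge2$. The external potential $U(x)$ is a Hermitian $q\times q$ matrix acting on the spin of the corresponding particle. The interaction $w$ is a fixed even scalar function such that
\begin{equation}\label{1.w}
0\le w(x)\le C_w\big(1+|x|^{-1}\big),
\end{equation}
where $|x|$ is the distance to the origin in $\Omega$. The main examples are $w=0$ and the Coulomb repulsion (on the torus, up to an additive constant).

The energy of a state $\Gamma$ depends on $U$ only through $\int\tr(UR_\Gamma)\,dx$, where $R_\Gamma(x)\ge0$ is the {\it spin density matrix} of $\Gamma$. For electrons, $q=2$ and, in terms of the Pauli matrices $\sigma$,
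$$
U=v+B\cdot\sigma,\qquad R_\Gamma=\tfrac12(\rho+m\cdot\sigma).
$$
Here $v$ is the electric potential, $B$ is a field coupled to the spin only, $\rho$ is the particle density and $m$ is the magnetization. The matrix $R_\Gamma(x)$ is positive definite exactly when $|m(x)|<\rho(x)$, that is, when the spin is not saturated at $x$.

Spin density functional theory, introduced by von Barth and Hedin \cite{BH} as an extension of \cite{HK,KS}, takes $R_\Gamma$ as the basic unknown. It is the standard tool for computing magnetic molecules and solids, and it is called {\it non-collinear} when the direction of $m$ varies in space. Its Kohn--Sham formulation assumes that the spin density of an interacting ground state is also the spin density of a non-interacting one. This leads to the {\it $v$-representability problem}: which functions $R$ are ground state spin densities of \eqref{1.H} for some $U$? Since pure states do not suffice even for the scalar density $\rho$, see \cite{Lev,Lieb}, mixed ground states (ensembles) are allowed in this question.

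If the state is not required to be a ground state, the answer is known. Gontier \cite{Gon} proved for $q=2$ that $R\ge0$ comes from a mixed state of finite kinetic energy if and only if
\begin{equation}\label{1.N}
\int_\Omega\tr R\,dx=N,\qquad\sqrt R\in H^1(\Omega),
\end{equation}
extending the scalar results of \cite{Har,Lieb}. However, \eqref{1.N} does not give a potential which is a function, see \cite{EE} for scalar counterexamples. Indeed, $-U$ has to be a subgradient of the convex Lieb functional. The domain of this functional has empty interior in the Lebesgue spaces, so convex analysis provides subgradients only on a dense set, which it does not identify, see \cite{Lieb}.

This obstacle disappears when the small scales are removed. The scalar problem on lattices was solved in \cite{CCR}. The result closest to ours is due to Lammert \cite{Lam}. He proved that every nowhere saturated spin density is representable in the {\it coarse-grained} theory, where only cell averages of $R$ are prescribed and $U$ is constant on each cell. In the continuum, the scalar problem has been solved in one space dimension with potentials from $H^{-1}$, see \cite{SPRLG,Cor}. The embedding $H^1\subset C$ is essential there, and the higher-dimensional case is described as largely open in \cite{LLO}. A local theory for the non-interacting scalar problem near potentials with a spectral gap can be found in \cite{Loc}. We are not aware of any representability theorem for general non-collinear spin densities in the three-dimensional continuum.

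The purpose of this paper is to solve the problem for all nowhere saturated spin densities. Our main result is the following one, where representability is understood in the sense of Definition \ref{D2.rep}.

\begin{theorem}\label{T1.main}
Let $\Omega=\R^3$ or $\T_L$ and let $w$ satisfy \eqref{1.w}. Let $R$ be a continuous matrix function which is positive definite at every point, with $\int\tr R\,dx=N$. Then $R$ is the spin density of a mixed ground state of $H(U)$ for some $U\in L^2_{loc}(\Omega)$ if and only if
\begin{equation}\label{1.crit}
R\in H^2_{loc}(\Omega)\quad\text{and}\quad\sqrt R\in H^1(\Omega).
\end{equation}
\end{theorem}

No smallness, spectral gap or non-degeneracy is assumed. The theorem is proved in section \ref{s5} for the torus and in section \ref{s6} for the whole space. Since \eqref{1.crit} does not involve $w$, it justifies the Kohn--Sham assumption.

\begin{corollary}\label{C1.KS}
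Let $R$ be the spin density of a ground state of \eqref{1.H} with the Coulomb repulsion and a potential from $L^2+L^\infty$, for instance, of a molecule in a bounded field $B$. If $\det R(x)>0$ for all $x$, then $R$ is the spin density of a mixed ground state of non-interacting fermions in some potential $U_{KS}\in L^2_{loc}$.
\end{corollary}

The corollary says nothing about $U_{KS}$ at infinity. In particular, it does not conflict with the example in \cite{OAI} of a molecular density which has no spin-independent Kohn--Sham potential in $L^{3/2}+L^\infty$. We also do not claim uniqueness of the potential, which is known to fail for spin densities, see \cite{CV,EP}.

The next theorem shows that the potential is exactly as integrable as $\Delta R$. In particular, smooth densities are represented by bounded potentials.

\begin{theorem}\label{T1.reg}
Let $\Omega=\T_L$ and let a positive definite $R$ be represented by $U\in L^2$. Then, for every $2\le p\le\infty$, we have $U\in L^p$ if and only if $\Delta R\in L^p$. If $w=0$ and $R\in C^\infty$, then $U\in C^\infty$.
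\end{theorem}

Finally, positive definiteness of $R$ cannot be relaxed to positivity of the particle density.

\begin{theorem}\label{T1.sat}
Let $\Omega=\T_L$ and $N\ge2$. There is a real analytic $R\ge0$ of rank one and constant trace which satisfies \eqref{1.N}, but is not represented by any $U\in L^2$, for any $w$ satisfying \eqref{1.w}.
\end{theorem}

Theorem \ref{T1.main} rests on an a priori $L^2$-estimate of the potential through the density. We obtain it by differentiating the Schr\"odinger equation and testing with $\theta\Psi$, where $\Psi$ is the ground state and $\theta(x)$ is a matrix field. The difficulty lies in the non-commutativity. For a {\it scalar} multiplier $\theta$, the energy of this test function above the ground level depends only on $\nabla\theta$ and the density (the $f$-sum rule). For a matrix multiplier, it also contains the spin current and the double commutator $[\theta,[U,\theta]]$, that is, the unknown field itself.

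We overcome this by proving first that $U$ and the kinetic energy density satisfy Hardy type inequalities with constants depending on $R$ only. These constants are not small, so $U$ cannot be treated as a perturbation of the Laplacian. They suffice nevertheless, because the quadratic form of the differentiated equation is non-negative. A related use of semiboundedness of a scalar Schr\"odinger operator appears in the regularity theory of Karpukhin and Stern \cite{KaS} for sphere-valued harmonic maps.

The rest of the paper is arranged as follows. Section \ref{s2} fixes the notation and collects standard facts. The Hardy type inequalities are proved in section \ref{s3}, and the $L^2$-estimate in section \ref{s4}. The potentials are constructed in sections \ref{s5} and \ref{s6}. Theorem \ref{T1.reg} is proved in section \ref{s7}. Section \ref{s8} contains the proof of Theorem \ref{T1.sat} and two open problems.

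\section{Assumptions and preliminaries}\label{s2}
We always assume \eqref{1.w} and, without loss of generality by scaling, that $L\ge1$. All constants may depend on $N$, $q$ and $C_w$. We denote by $\HH$ the space of Hermitian $q\times q$ matrices with the inner product $X:Y=\tr(XY)$. Complex inner products are linear in the first argument, and $\|\cdot\|$ is the $L^2$-norm. The Sobolev and Hardy inequalities used below hold for functions with values in a Hilbert space, with constants independent of $L\ge1$.

A {\it state} is a non-negative operator $\Gamma$ on $\bigwedge^NL^2(\Omega;\C^q)$ with trace one and finite kinetic energy. Let $p_n>0$ be its non-zero eigenvalues and $\Psi_n$ the corresponding orthonormal eigenfunctions. We collect them in one vector $\Psi=(\sqrt{Np_n}\,\Psi_n)_n$ and single out the position $x=x_1$ and the spin of the first particle. Then
$$
\Psi\in H^1(\Omega;\K^q),\qquad\K:=L^2(\Omega;\C^q)^{\otimes(N-1)}\otimes\ell^2.
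$$
Derivatives and Sobolev norms of such functions refer to $x$ only, unless we say ``in all variables''. For $\Phi,\Phi'\in\K^q$, we write $\Phi\Phi'^*$ for the matrix with the entries $(\Phi_\alpha,\Phi'_\beta)_\K$. The spin density and the internal energy of $\Gamma$ are
$$
R_\Gamma(x):=\Psi(x)\Psi(x)^*,\qquad\E(\Gamma):=\Tr(H(0)\Gamma),
$$
where the trace is understood in the sense of forms. We use the same notation for non-negative operators of trace less than one. For a state,
$$
\|\Psi\|^2=N,\qquad\|\nabla\Psi\|^2\le\E(\Gamma),\qquad\Tr(H(U)\Gamma)=\E(\Gamma)+\int U:R_\Gamma\,dx.
$$
By the Hardy inequality, the operator $V(x):=\sum_{j\ge2}w(x-x_j)\ge0$ satisfies
\begin{equation}\label{2.V}
\|V\Phi\|\le C\|\Phi\|_{H^1}.
\end{equation}
In particular, $\E(\Gamma)$ is finite.

\begin{definition}\label{D2.rep}
Let $U\in L^2_{loc}(\Omega;\HH)$ be such that \eqref{1.H} is bounded from below on smooth compactly supported antisymmetric functions, and let $H(U)$ denote its Friedrichs extension. A state $\Gamma$ is a {\it ground state} of $H(U)$ with energy $E$ if $E$ is the bottom of the spectrum and $H(U)\Psi_n=E\Psi_n$ for all $n$. In this case, we say that $U$ {\it represents} $R_\Gamma$.
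\end{definition}

For $U\in L^2(\Omega)$, we have the Kato inequality
\begin{equation}\label{2.Kato}
\|U\Phi\|\le\eb\|\Delta\Phi\|+C\|\Phi\|,\qquad C=C(\eb,\|U\|),\quad\eb>0.
\end{equation}
Thus, with or without the antisymmetry, \eqref{1.H} is self-adjoint on the functions which are $H^2$ in all variables, see \cite{RS}. On the torus, its spectrum is discrete and the ground states have finite rank. Since $H^2\subset W^{1,4}\subset C$, they satisfy
\begin{equation}\label{2.H2}
\|R_\Gamma\|_{H^2}\le C\|\Psi\|_{H^2}^2\le Q(\|U\|)
\end{equation}
for some monotone function $Q$.

The next two lemmas are standard. We recall the proofs, since the uniformity in $L$ will be needed.

\begin{lemma}\label{L2.comp}
Let $\Gamma_k\ge0$, $\Tr\Gamma_k\le1$ and $\E(\Gamma_k)\le C$. If $\Omega=\R^3$, assume also that $R_{\Gamma_k}$ converges in $L^1$. Then, along a subsequence, $\Gamma_k\to\Gamma$ in the trace norm, $R_{\Gamma_k}\to R_\Gamma$ in $L^1\cap L^2$ and $\E(\Gamma)\le\liminf\E(\Gamma_k)$.
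\end{lemma}
\begin{proof}
On $\R^3$, choose a continuous $b\ge0$ which tends to infinity at infinity so slowly that $\int b\tr R_{\Gamma_k}\,dx$ is bounded. On the torus, take $b=0$. The operator $G=\sum_j(-\Delta_{x_j}+b(x_j))$ has compact resolvent and $\Tr(G\Gamma_k)\le C$. If $\Pi$ is its spectral projector for $[0,a]$, then $\Pi$ has finite rank and the trace norm of $\Gamma_k-\Pi\Gamma_k\Pi$ is at most $Ca^{-1/2}$. This gives the compactness.

The trace norm convergence implies the $L^1$-convergence of the densities, and they are bounded in $L^3$ since $H^1\subset L^6$. Finally, $\E(\Gamma)$ is the supremum over $a$ of the continuous functionals $\Tr(\min\{H(0),a\}\Gamma)$.
\end{proof}

\begin{lemma}[cf. \cite{Har,Lieb,Gon}]\label{L2.N}
Let $S\in H^1(\T_L;\HH)$ and $\|S\|^2=N$. Then there is a state $\Gamma$ with $R_\Gamma=S^2$ and $\E(\Gamma)\le C\|S\|_{H^1}^2$, where $C$ is independent of $L$.
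\end{lemma}
\begin{proof}
Let first $\xi\in H^1(\T_L;\C^q)$ and $\|\xi\|=1$. Write $x=(x^1,x')$ and set
$$
\mu(t):=\int|\xi(t,x')|^2\,dx',\qquad\phi_j(x):=\xi(x)\exp\Big(2\pi ij\int_0^{x^1}\mu(t)\,dt\Big).
$$
The functions $\phi_1,\dots,\phi_N$ are periodic and orthonormal. Moreover,
$$
\|\mu\|_{L^\infty}\le L^{-1}+\|\mu'\|_{L^1}\le1+2\|\nabla\xi\|,
$$
so $\|\nabla\phi_j\|\le C\|\xi\|_{H^1}$. Their Slater determinant has the spin density $N\xi\xi^*$ and, by \eqref{2.V}, the internal energy at most $C\|\xi\|^2_{H^1}$.

Now $S^2=\sum_\alpha\xi_\alpha\xi_\alpha^*$, where $\xi_\alpha$ are the non-zero columns of $S$. We apply the construction to $\xi_\alpha/\|\xi_\alpha\|$ and mix the resulting states with the weights $\|\xi_\alpha\|^2/N$.
\end{proof}

\section{A priori estimates}\label{s3}
In this section, we bound the potential as a quadratic form on $H^1$ in terms of its ground state density. We begin by passing from $N$ particles to one.

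Let $B_0:=\{|x|<1/4\}$. Fix normalized functions $\chi_j^\pm\in C_0^\infty(B_0;\C^q)$, $1\le j\le N-1$, with pairwise disjoint supports. Fix also smooth real functions $\zeta_\pm$, constant outside $B_0$, such that $\zeta_+^2+\zeta_-^2=1$ and $\zeta_\pm=0$ on the supports of all $\chi_j^\pm$ with the same sign.

\begin{lemma}\label{L3.one}
Let $U\in L^2_{loc}(\Omega;\HH)$, $H(U)\ge0$ and $(U\chi_j^\pm,\chi_j^\pm)\le a$ for all $j$ and both signs. Then there is $K\ge0$, depending only on $a$, such that
\begin{equation}\label{3.one}
\|\nabla\phi\|^2+(U\phi,\phi)+K\|\phi\|^2\ge0
\end{equation}
for all compactly supported $\phi\in H^1(\Omega;\C^q)$.
\end{lemma}
\begin{proof}
Suppose first that $\|\phi\|=1$ and $\phi$ vanishes on the supports of all $\chi_j^+$. The Slater determinant of $\phi,\chi_1^+,\dots,\chi_{N-1}^+$ has non-negative energy. Its exchange terms vanish, and its direct terms are bounded since $w*|\chi_j^+|^2\le C$. The one-particle energies of the $\chi_j^+$ are at most $C+a$. This gives \eqref{3.one} for such $\phi$, and the same argument works for the other sign.

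For a general $\phi$, we add the inequalities for $\zeta_+\phi$ and $\zeta_-\phi$ and use that
$$
\sum_\pm\|\nabla(\zeta_\pm\phi)\|^2=\|\nabla\phi\|^2+\sum_\pm\||\nabla\zeta_\pm|\phi\|^2.\qedhere
$$
\end{proof}

It will be important that the coefficient of $\|\nabla\phi\|^2$ in \eqref{3.one} is exactly one.

Until the end of section \ref{s4}, $\Omega=\T_L$, $U\in L^2(\T_L;\HH)$ and $\Gamma$ is a ground state of $H(U)$ with {\it zero energy}. The latter can always be achieved by adding a multiple of $\Id$ to $U$. We assume that $r:=R_\Gamma$ satisfies
\begin{equation}\label{3.r}
\Lambda^{-1}\le r\le\Lambda\ \text{ in }\OO,\qquad\|\nabla r\|_{L^4(\OO)}\le\Lambda,\qquad\|\sqrt r\|_{H^1(\T_L)}\le\Lambda
\end{equation}
for some $\Lambda\ge1$ and some open set $\OO\supset B_0$, which may be the whole torus. The constants below depend on $\Lambda$, but not on $U$, $\Gamma$ or $L$. Since $H^1\subset L^4$, multiplication by $r$, $\sqrt r$ or $r^{-1}$ is bounded in the $H^1$-norm on functions with compact support in $\OO$.

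\begin{lemma}\label{L3.low}
Under these assumptions, $\E(\Gamma)\le C$, and \eqref{3.one} holds with $K\le C$.
\end{lemma}
\begin{proof}
The state $\Gamma$ minimizes $\E$ among the states with the density $r$. Thus, $\E(\Gamma)\le C$ by Lemma \ref{L2.N}. Note also that $\int U:r\,dx=-\E(\Gamma)\le0$.

Let $\chi$ be one of the $\chi_j^\pm$. Fix $\eb\in(0,1/2)$ such that $\eb N|\chi|^2\le(2\Lambda)^{-1}$ and set
$$
r':=(1-\eb)^{-1}(r-\eb N\chi\chi^*).
$$
Then $\int\tr r'\,dx=N$, $r'\ge(2\Lambda)^{-1}$ in $B_0$, and $r'$ is a constant multiple of $r$ outside the support of $\chi$. Hence $\|\sqrt{r'}\|_{H^1}\le C$. Testing $H(U)\ge0$ with the state given by Lemma \ref{L2.N} for $S=\sqrt{r'}$, we get $\int U:r'\,dx\ge-C$. Therefore,
$$
\eb N(U\chi,\chi)\le C+\int U:r\,dx\le C,
$$
and Lemma \ref{L3.one} applies.
\end{proof}

The bound from the other side comes from the equation. By \eqref{3.one}, the operator
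$$
A:=\sum_{j\ge2}\big(-\Delta_{x_j}+U(x_j)+K\big)+\sum_{2\le i<j}w(x_i-x_j)
$$
is non-negative on $\K$ (for $N=1$, we have $A=V=0$). It does not depend on $x$ and commutes with the matrices acting on the first spin. The Schr\"odinger equation reads
\begin{equation}\label{3.eq}
(-\Delta+U+K+A)\Psi=g:=(NK-V)\Psi,
\end{equation}
and Lemma \ref{L3.low} together with \eqref{2.V} gives
\begin{equation}\label{3.g}
\|\Psi\|_{H^1}+\|g\|\le C.
\end{equation}
Computing $\Delta(\Psi\Psi^*)$ with the help of \eqref{3.eq}, we find
\begin{equation}\label{3.id}
\tfrac12(Ur+rU)=\tfrac12\Delta r+(N-1)Kr-T,
\end{equation}
where
$$
T:=\sum_{k=1}^3\partial_k\Psi\,\partial_k\Psi^*+\big((A+V)\Psi\big)\Psi^*.
$$
The matrix $T$ is non-negative, being a sum of Gram matrices. In particular,
\begin{equation}\label{3.T}
|T|\le\tr T,\qquad|\nabla\Psi|^2+|A^{1/2}\Psi|^2\le\tr T.
\end{equation}

\begin{lemma}\label{L3.hardy}
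Let $\theta,\theta_1,\theta_2\in H^1$ be complex $q\times q$ matrix fields with compact support in $\OO$. Then
\begin{equation}\label{3.hardy}
\int|\theta|^2\tr T\,dx\le C\|\theta\|^2_{H^1}
\end{equation}
and
\begin{equation}\label{3.form}
\Big|\int\tr(U\theta_1\theta_2)\,dx\Big|\le C\|\theta_1\|_{H^1}\|\theta_2\|_{H^1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi:=|\theta|$. We multiply the trace of \eqref{3.id} by $\phi^2$ and integrate:
$$
\int\phi^2\tr T\,dx=-\int\phi\nabla\phi\cdot\nabla\tr r\,dx+(N-1)K\int\phi^2\tr r\,dx-\int\phi^2\,U:r\,dx.
$$
The first two terms on the right are at most $C\|\phi\|^2_{H^1}$ by \eqref{3.r}. Applying \eqref{3.one} to the columns of $\phi\sqrt r$, we get
$$
-\int\phi^2\,U:r\,dx\le\|\nabla(\phi\sqrt r)\|^2+K\|\phi\sqrt r\|^2\le C\|\phi\|^2_{H^1}.
$$
This proves \eqref{3.hardy}.

For $r>0$, the linear map $J_r(X):=\frac12(rX+Xr)$ is invertible, its inverse depends smoothly on $r$, and $\tr(J_r(X)Y)=\tr(XJ_r(Y))$. Set $\Theta:=J_r^{-1}(\theta_1\theta_2)$. By \eqref{3.id},
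$$
\int\tr(U\theta_1\theta_2)\,dx=-\frac12\int\tr(\nabla r\cdot\nabla\Theta)\,dx+\int\tr\big(((N-1)Kr-T)\Theta\big)\,dx.
$$
We have $|\Theta|\le C|\theta_1||\theta_2|$ and
$$
|\nabla\Theta|\le C\big(|\nabla r||\theta_1||\theta_2|+|\nabla\theta_1||\theta_2|+|\theta_1||\nabla\theta_2|\big).
$$
Thus, the first integral on the right is estimated by the H\"older inequality, since $\nabla r$, $\theta_1$ and $\theta_2$ are controlled in $L^4(\OO)$. The second one is estimated by \eqref{3.T}, \eqref{3.hardy} and the Cauchy--Schwarz inequality. This gives \eqref{3.form}.
\end{proof}

We introduce the form of the operator in \eqref{3.eq},
$$
\pp[Y,Z]:=(\nabla Y,\nabla Z)+((U+K)Y,Z)+(A^{1/2}Y,A^{1/2}Z),
$$
on the functions which are $H^1$ in all variables. No antisymmetry is imposed on them. By \eqref{3.one}, the form $\pp$ is {\it non-negative}. The following bound is our substitute for the $f$-sum rule.

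\begin{corollary}\label{C3.sum}
For every bounded matrix field $\theta\in H^1$ with compact support in $\OO$,
\begin{equation}\label{3.sum}
\|\theta\Psi\|^2_{H^1}+\pp[\theta\Psi,\theta\Psi]\le C\|\theta\|^2_{H^1}.
\end{equation}
\end{corollary}
\begin{proof}
The function $|\Psi|^2=\tr r$ is bounded in $\OO$. The norms $\|\theta\nabla\Psi\|$ and $\|\theta A^{1/2}\Psi\|$ are controlled by \eqref{3.T} and \eqref{3.hardy}. Finally, $(U\theta\Psi,\theta\Psi)=\int\tr(U\theta r\theta^*)\,dx$ is controlled by \eqref{3.form} with $\theta_1=\theta r$ and $\theta_2=\theta^*$.
\end{proof}

\section{The $L^2$-estimate for the potential}\label{s4}
Estimate \eqref{3.form} still allows singularities of order $|x|^{-2}$. We now exclude them by differentiating the equation.

\begin{proposition}\label{P4.key}
Let $U\in H^2(\T_L;\HH)$, and let $\Gamma$ be a ground state of $H(U)$ with zero energy whose density $r$ satisfies \eqref{3.r}. Let $\eta,\zeta\in C_0^\infty(\OO)$ be real, with $\zeta=1$ on the support of $\eta$. Then
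\begin{equation}\label{4.key}
\|\eta U\|^2\le C\big(1+\max\{I,0\}\big),\qquad I:=-\sum_{k=1}^3\int\eta^2\,\partial_kU:\partial_kr\,dx,
\end{equation}
where $C$ depends only on $\Lambda$ and on the $H^2\cap W^{2,\infty}$-norms of $\eta$ and $\zeta$.
\end{proposition}
\begin{proof}
Set $M:=\|\eta U\|$. Since $\Psi$ is $H^2$ in all variables, $\partial_k\Psi$ belongs to the domain of $\pp$. Testing \eqref{3.eq} with $\partial_kY$ and integrating by parts, we get
\begin{equation}\label{4.diff}
\pp[\partial_k\Psi,Y]=-((\partial_kU)\Psi,Y)-(g,\partial_kY).
\end{equation}
This holds for smooth $Y$ and, by density, for all $Y$ in the domain of $\pp$.

{\it Step 1. The energy of the derivatives.} Let $X_k:=\eta\partial_k\Psi$ and $D:=\sum_k\pp[X_k,X_k]$. We have
$$
\pp[X_k,X_k]=\Re\pp[\partial_k\Psi,\eta^2\partial_k\Psi]+\||\nabla\eta|\partial_k\Psi\|^2
$$
and, since $\partial_kU$ is Hermitian,
$$
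2\Re((\partial_kU)\Psi,\eta^2\partial_k\Psi)=\int\eta^2\,\partial_kU:\partial_kr\,dx.
$$
Hence, \eqref{4.diff} and \eqref{3.g} give
$$
D=\tfrac12I-\Re(g,\divv(\eta^2\nabla\Psi))+\||\nabla\eta|\nabla\Psi\|^2\le\tfrac12I+C(1+\|\Delta(\eta\Psi)\|).
$$
The operators $-\Delta$ and $K+A$ are non-negative and commute. Using \eqref{3.eq} and the bound for $|\Psi|$ in $\OO$, we obtain
\begin{multline*}
\|\Delta(\eta\Psi)\|\le\|(-\Delta+K+A)(\eta\Psi)\|\\
=\|\eta g-\eta U\Psi-2\nabla\eta\cdot\nabla\Psi-\Psi\Delta\eta\|\le C(1+M).
\end{multline*}
Thus,
\begin{equation}\label{4.D}
D\le\tfrac12I+C(1+M).
\end{equation}

{\it Step 2. The gradient of the potential.} Let $\Xi\in C^\infty(\T_L;\HH)$ be arbitrary and set
$$
\theta:=\zeta\,\Xi\,r^{-1},\qquad Y:=\theta\Psi.
$$
Then $\|\theta\|_{H^1}\le C\|\Xi\|_{H^1}$ and $\Psi Y^*=r\theta^*=\zeta\Xi$. Therefore, \eqref{4.diff} with the test function $\eta Y$ reads
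$$
\int\eta\,\partial_kU:\Xi\,dx=-\pp[\partial_k\Psi,\eta Y]-(g,\partial_k(\eta Y)).
$$
One more integration by parts gives
$$
\pp[\partial_k\Psi,\eta Y]=\pp[X_k,Y]-(\partial_k\Psi,2\nabla\eta\cdot\nabla Y+Y\Delta\eta).
$$
Since $\pp$ is non-negative, $|\pp[X_k,Y]|^2\le D\,\pp[Y,Y]$. Using \eqref{3.sum} and \eqref{3.g}, we conclude that
\begin{equation}\label{4.grad}
\Big|\int\eta\,\partial_kU:\Xi\,dx\Big|\le C(1+D^{1/2})\|\Xi\|_{H^1}.
\end{equation}

{\it Step 3. Conclusion.} Apply \eqref{3.form} with $\theta_2=\zeta\Xi$ and with $\theta_1=\eta\Id$ or $\theta_1=\partial_k\eta\Id$. This shows that $\eta U$ and $U\partial_k\eta$ are bounded in $H^{-1}$ by a constant. Together with \eqref{4.grad} and the Parseval identity, it gives
$$
M^2=\|\eta U\|^2_{H^{-1}}+\sum_{k=1}^3\|\partial_k(\eta U)\|^2_{H^{-1}}\le C(1+D).
$$
Inserting \eqref{4.D} and absorbing the term linear in $M$, we get \eqref{4.key}.
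\end{proof}

\section{Existence of potentials: the periodic case}\label{s5}
Here $\Omega=\T_L$ and the constants may depend on $L$. We approximate the potential by means of the Moreau--Yosida regularization, which was brought to density functional theory in \cite{KETH}, see also \cite{PCL}.

\begin{lemma}\label{L5.pen}
Let $\lambda>0$ and $S\in H^2(\T_L;\HH)$. Then the functional
\begin{equation}\label{5.pen}
\E(\Gamma)+\frac1{2\lambda}\|R_\Gamma-S\|^2
\end{equation}
has a minimizer among the states. Its density $r=r_\lambda(S)$ does not depend on the choice of the minimizer, and every minimizer is a ground state of $H(U)$ with
\begin{equation}\label{5.U}
U=\lambda^{-1}(r-S)\in H^2.
\end{equation}
Moreover, $\|r_\lambda(S)-r_\lambda(S')\|\le\|S-S'\|$.
\end{lemma}
\begin{proof}
A minimizer $\Gamma$ exists by Lemma \ref{L2.comp}. Define $U\in L^2$ by \eqref{5.U}. Differentiating \eqref{5.pen} along the segment from $\Gamma$ to another state $\Gamma'$, we get
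\begin{equation}\label{5.var}
\E(\Gamma)+\int U:R_\Gamma\,dx\le\E(\Gamma')+\int U:R_{\Gamma'}\,dx.
\end{equation}
So $\Gamma$ is a ground state of $H(U)$. By \eqref{2.H2}, $r\in H^2$ and hence $U\in H^2$.

Adding the inequalities \eqref{5.var} for two minimizers corresponding to $S$ and $S'$, we get $\int(U-U'):(r-r')\,dx\le0$. This means that $\|r-r'\|^2\le\int(S-S'):(r-r')\,dx$, which proves both the Lipschitz bound and the uniqueness of $r$.
\end{proof}

The $L^2$-penalty does not by itself keep $r$ positive definite, as \eqref{3.r} requires. We secure this by a continuation argument.

\begin{proposition}\label{P5.app}
Let $R\in H^2(\T_L;\HH)$ be positive definite and $\int\tr R\,dx=N$. Then, for all sufficiently small $\lambda>0$, the density $r_\lambda=r_\lambda(R)$ and the potential $U_\lambda=\lambda^{-1}(r_\lambda-R)$ satisfy
\begin{equation}\label{5.app}
\|U_\lambda\|\le C,\qquad\|r_\lambda-R\|_{W^{1,4}}\le C\lambda^{1/8},
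\end{equation}
where $C$ is independent of $\lambda$.
\end{proposition}
\begin{proof}
Let $S_0:=Nq^{-1}L^{-3}\Id$ and $S_s:=(1-s)S_0+sR$ for $s\in[0,1]$. For a fixed $\lambda$, consider
$$
d(s):=\|r_\lambda(S_s)-S_s\|_{W^{1,4}}.
$$
The normalized projector onto the lowest eigenspace of $H(0)$ commutes with simultaneous translations and with simultaneous unitary transformations of the spins. So its density is $S_0$. It minimizes \eqref{5.pen} for $S=S_0$, and therefore $d(0)=0$.

By Lemma \ref{L5.pen}, $r_\lambda(S_s)$ is continuous in $s$ with values in $L^2$. Hence the potentials \eqref{5.U} are bounded in $L^2$ for this fixed $\lambda$, and $r_\lambda(S_s)$ is bounded in $H^2$ by \eqref{2.H2}. The interpolation inequality
\begin{equation}\label{5.int}
\|f\|_{W^{1,4}}\le C\|f\|_{H^{7/4}}\le C\|f\|^{1/8}\|f\|_{H^2}^{7/8}
\end{equation}
now shows that $d$ is continuous.

The matrices $S_s$ are uniformly positive definite. So there are $\delta>0$ and $\Lambda$, independent of $s$ and $\lambda$, such that $d(s)\le\delta$ implies \eqref{3.r} for $r=r_\lambda(S_s)$ and $\OO=\T_L$. Assume that $d(s)\le\delta$. Let $U=\lambda^{-1}(r-S_s)$, let $E$ be the ground state energy of $H(U)$, and set $\widetilde U:=U-N^{-1}E\Id$. We apply Proposition \ref{P4.key} to $\widetilde U$ with $\eta=\zeta=1$. The penalty enters $I$ with the favorable sign:
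$$
I=\int\widetilde U:\Delta S_s\,dx-\lambda\|\nabla U\|^2\le C\|\widetilde U\|.
$$
Thus, $\|\widetilde U\|\le C$. Since $\int\tr U\,dx=0$, the potential $U$ is orthogonal to $\Id$, and $\|U\|\le\|\widetilde U\|\le C$. Consequently, $\|r-S_s\|\le C\lambda$ and, by \eqref{2.H2}, $\|r\|_{H^2}\le C$. By \eqref{5.int},
$$
d(s)\le\delta\quad\Longrightarrow\quad d(s)\le C\lambda^{1/8},
$$
where $C$ is independent of $s$ and $\lambda$. If $C\lambda^{1/8}<\delta$, the continuous function $d$ cannot reach the value $\delta$. So the above bounds hold for all $s\in[0,1]$, and $s=1$ gives \eqref{5.app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.main} for $\Omega=\T_L$]
For a positive definite $R$ on the torus, \eqref{1.crit} just means that $R\in H^2$. This is necessary by \eqref{2.H2}.

Conversely, let $R\in H^2$ and let $\Gamma_\lambda$ minimize \eqref{5.pen} with $S=R$. Comparison with the state from Lemma \ref{L2.N} gives $\E(\Gamma_\lambda)\le C$. By \eqref{5.app} and Lemma \ref{L2.comp}, along a sequence $\lambda\to0$, we have $U_\lambda\to U$ weakly in $L^2$, $\Gamma_\lambda\to\Gamma$ in the trace norm, and $r_\lambda\to R=R_\Gamma$ strongly in $L^2$. These convergences and the lower semicontinuity of $\E$ allow us to pass to the limit in \eqref{5.var} for every state $\Gamma'$. Hence $\Gamma$ is a ground state of $H(U)$.
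\end{proof}

\section{Existence of potentials: the whole space}\label{s6}
We now prove Theorem \ref{T1.main} for $\Omega=\R^3$. The potential is obtained as a limit from large tori, using that \eqref{4.key} is local and uniform in $L$.

Fix $\psi\in C_0^\infty(B_0)$ such that $0\le\psi\le1$ and $\psi=1$ for $|x|\le1/8$. Set
$$
\psi_\ell(x):=\psi(x/\ell),\qquad F_\ell:=\prod_{j=1}^N\psi_\ell(x_j).
$$

\begin{proof}[Proof of the sufficiency]
Let $R$ satisfy \eqref{1.crit}. Since $R$ is positive definite, $\sqrt R\in H^2_{loc}$.

{\it Step 1. Periodic approximations.} We identify $\T_L$ with the cube $Q_L=(-L/2,L/2)^3$ and extend $w$ periodically from it. This preserves \eqref{1.w} and does not change the interaction of particles located in the ball $|x|<L/4$. Let
$$
R_L:=\kappa_L\big(\psi_L\sqrt R+L^{-2}\Id\big)^2,
$$
where $\kappa_L$ is chosen so that $\int_{Q_L}\tr R_L\,dx=N$. Then $R_L\in H^2(\T_L)$ is positive definite, $\kappa_L\to1$, and $\|\sqrt{R_L}\|_{H^1(\T_L)}\le C$. Moreover, $R_L\to R$ in $H^2$ on every ball, and $\|R_L-R\|_{L^1(Q_L)}\to0$.

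We apply Proposition \ref{P5.app} to $R_L$ with $\lambda=\lambda_L$ so small that the resulting density $r_L$ is positive definite and
$$
\|r_L-R_L\|_{W^{1,4}}+\|r_L-R_L\|_{L^1}+\|\sqrt{r_L}-\sqrt{R_L}\|_{H^1}\le L^{-1}.
$$
Let $\Gamma_L$ be the corresponding state, and let $U_L$ be its potential, shifted so that the ground state energy is zero. Then $\nabla r_L=\nabla R_L+\lambda_L\nabla U_L$.

{\it Step 2. The limit potential.} Let $\OO\supset B_0$ be any ball and $\eta\in C_0^\infty(\OO)$. For large $L$, the density $r_L$ satisfies \eqref{3.r} with $\Lambda$ independent of $L$. The quantity $I$ in \eqref{4.key} satisfies
$$
I=\int\eta U_L:(\eta\Delta R_L+2\nabla\eta\cdot\nabla R_L)\,dx-\lambda_L\|\eta\nabla U_L\|^2\le C\|\eta U_L\|.
$$
So $\|\eta U_L\|$ is bounded as $L\to\infty$. Along a sequence, $U_L\to U$ weakly in $L^2$ on every ball. Since $H(U_L)\ge0$, the quadratic form $\mathfrak h$ of the expression \eqref{1.H} with the potential $U$ is non-negative on compactly supported antisymmetric functions which are $H^1$ in all variables. By mollification, these functions belong to the form domain of the Friedrichs extension $H(U)\ge0$.

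{\it Step 3. The limit state.} We regard $\Gamma_L':=F_L\Gamma_LF_L$ as an operator on $\bigwedge^NL^2(\R^3;\C^q)$. By Lemma \ref{L3.low}, $\E(\Gamma'_L)\le C$. The matrix $r_L-R_{\Gamma_L'}$ is non-negative, and the integral of its trace is
$$
N(1-\Tr\Gamma'_L)\le N\int_{Q_L}(1-\psi_L^2)\tr r_L\,dx\to0.
$$
Hence $R_{\Gamma'_L}\to R$ in $L^1(\R^3)$. By Lemma \ref{L2.comp}, a subsequence of $\Gamma_L'$ converges in the trace norm to a state $\Gamma$ with $R_\Gamma=R$.

{\it Step 4. The limit state is a ground state.} For $L\ge2\ell$, we have $F_\ell\Gamma_L'F_\ell=F_\ell\Gamma_LF_\ell$. Since $H(U_L)\Gamma_L=0$, integration by parts gives
$$
\E(F_\ell\Gamma'_LF_\ell)+\int U_L:R_{F_\ell\Gamma_L'F_\ell}\,dx=\sum_{j=1}^N\Tr\big(|\nabla_{x_j}F_\ell|^2\Gamma_L\big)\le C\ell^{-2}.
$$
For a fixed $\ell$, the densities on the left have a common compact support and converge strongly in $L^2$, as in Lemma \ref{L2.comp}. Letting $L\to\infty$, we obtain
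$$
\sum_np_n\,\mathfrak h[F_\ell\Psi_n]\le C\ell^{-2},
$$
where $p_n>0$ and $\Psi_n$ are the eigenvalues and eigenfunctions of $\Gamma$. All terms of this sum are non-negative. Thus, $\mathfrak h[F_\ell\Psi_n]\to0$ and $F_\ell\Psi_n\to\Psi_n$ in $L^2$ as $\ell\to\infty$. So $F_\ell\Psi_n$ is a Cauchy sequence in the form norm, and its limit $\Psi_n$ belongs to the form domain of $H(U)$ and has zero energy. Since $H(U)\ge0$, it follows that $H(U)\Psi_n=0$. Hence $U$ represents $R$.
\end{proof}

\begin{proof}[Proof of the necessity]
Let $\Gamma$ be a ground state of $H(U)$ with zero energy, where $U\in L^2_{loc}$, and let $R=R_\Gamma$. By Lemma \ref{L3.one}, inequality \eqref{3.one} holds for some $K$. So the expression $A$ from section \ref{s3} is non-negative on compactly supported functions.

Each $\Psi_n$ is $H^1$ in all variables and solves the Schr\"odinger equation in the sense of distributions. Fix $\eta\in C_0^\infty(\R^3)$ and set
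$$
\Phi:=\eta(x)\prod_{j\ge2}\psi_\ell(x_j)\,\Psi_n.
$$
Then
$$
(-\Delta+U+A)\Phi=G,\qquad\|G\|\le C\|\Psi_n\|_{H^1(\R^{3N})},
$$
where $C$ is independent of $n$ and $\ell\ge1$. Since $\Phi$ has compact support, we may cut off $U$ outside a large ball in this equation. Thus, \eqref{2.Kato} shows that $\Phi$ is $H^2$ in all variables.

Next, $\Re(A\Phi,-\Delta\Phi)=\sum_k(A\partial_k\Phi,\partial_k\Phi)\ge0$, where the right-hand side is understood in the sense of forms. Using \eqref{2.Kato} for the restriction of $U$ to the support of $\eta$, we get
$$
\|\Delta\Phi\|\le\|U\Phi\|+\|G\|\le\tfrac12\|\Delta\Phi\|+C\|\Psi_n\|_{H^1(\R^{3N})}.
$$
We let $\ell\to\infty$, take squares and sum with the weights $p_n$. This gives $\eta\Psi\in H^2(\R^3;\K^q)$, so $R\in H^2_{loc}$.

The inclusion $\sqrt R\in H^1$ is known, cf. \cite{Gon}, and follows from a short computation. At a given point, choose a basis in which $\sqrt R$ is diagonal. Its entries are then $s_\alpha=|\Psi_\alpha|>0$, and
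$$
(s_\alpha+s_\beta)\,|(\partial_k\sqrt R)_{\alpha\beta}|=|\partial_kR_{\alpha\beta}|\le s_\beta|\partial_k\Psi_\alpha|+s_\alpha|\partial_k\Psi_\beta|.
$$
Hence $|\nabla\sqrt R|\le C|\nabla\Psi|\in L^2$, and Theorem \ref{T1.main} is proved.
\end{proof}

The proof that $R\in H^2_{loc}$ used neither continuity nor positivity of $R$. So the density in Corollary \ref{C1.KS} is continuous and satisfies \eqref{1.crit}. The corollary follows by applying Theorem \ref{T1.main} with $w=0$.

\section{Further regularity of the potential}\label{s7}
Once $U\in L^2$ is known, the problem is subcritical and the regularity can be improved by iteration. In this section, the constants may depend on $U$ and $R$.

\begin{proof}[Proof of Theorem \ref{T1.reg}]
We normalize the ground state energy to zero and choose $K$ so large that $-\Delta+U+K\ge\frac12(1-\Delta)$. The Hardy inequality in the variables $x_2,\dots,x_N$ then gives $|V(x)\Psi(x)|\le C|A^{1/2}\Psi(x)|$ for almost all $x$. Set
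$$
u:=1+|\nabla\Psi|+|A^{1/2}\Psi|\in L^2(\T_L).
$$
Since $|\Psi|$ is bounded, $|T|\le Cu^2$, and \eqref{3.id} yields
$$
|\Delta R|\le C(|U|+u^2),\qquad|U|\le C(|\Delta R|+u^2).
$$
Thus, both implications follow if we show that $u^2\in L^p$ whenever $|U|\le b+Cu^2$ for some $b\in L^p$.

Equation \eqref{3.eq} can be written as
$$
(1-\Delta+A)\Psi=G,\qquad|G|\le C(|U|+u)\le C(b+u^2).
$$
Hence $\Psi=\int_0^\infty e^{-s}e^{s\Delta}e^{-sA}G\,ds$. Let $h_s$ be the heat kernel of the torus. Since $\|e^{-sA}\|\le1$ and $\|A^{1/2}e^{-sA}\|\le s^{-1/2}$, we get
$$
u\le1+k*|G|,\qquad k:=\int_0^\infty e^{-s}\big(|\nabla h_s|+s^{-1/2}h_s\big)\,ds.
$$
The kernel $k$ belongs to $L^m$ for all $m<3/2$. By the Young inequality, $|G|\in L^a$ implies $u\in L^c$ whenever $1/c>1/a-1/3$.

We start from $|G|\le C(|U|+u)\in L^2$ and get $u^2\in L^a$ for all $a<3$. This settles the case $p<3$. If $p\ge3$, then $|G|\in L^a$ for all $a<3$, so $u\in L^c$ for all finite $c$. This settles the case $p<\infty$. If $p=\infty$, then $|G|\in L^4$ and $u\in L^\infty$.

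Finally, let $w=0$ and $R\in C^\infty$. Then every $\Psi_n$ is a finite sum of products of eigenfunctions of $-\Delta+U$. So the entries of $T$ are quadratic expressions, with constant coefficients, in finitely many such eigenfunctions, their first derivatives and their complex conjugates. We already know that $U\in L^\infty$. Hence the eigenfunctions are $C^{1,1/2}$, and \eqref{3.id} gives $U\in C^{0,1/2}$. If $U\in C^{m,1/2}$, then the eigenfunctions are $C^{m+2,1/2}$ by the Schauder estimates, and \eqref{3.id} gives $U\in C^{m+1,1/2}$. Thus, $U\in C^\infty$.
\end{proof}

\section{Saturated densities and concluding remarks}\label{s8}
\subsection{A fully polarized density without a potential}
If $R$ has rank one, the Schr\"odinger equation has components orthogonal to the range of $R$. For a non-collinear $R$, they give first order equations for the ground state, which may contradict the Pauli principle.

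\begin{proof}[Proof of Theorem \ref{T1.sat}]
Let $\varphi(x):=\sum_{k=1}^3\cos(2\pi x^k/L)$ and define the column vectors
$$
z:=(\cos\varphi,\sin\varphi,0,\dots,0),\qquad z^\perp:=(-\sin\varphi,\cos\varphi,0,\dots,0).
$$
The matrix $R:=NL^{-3}zz^*$ is real analytic, has rank one and constant trace, and satisfies \eqref{1.N}.

Suppose that $U\in L^2$ represents $R$. From $\Psi\Psi^*=R$, we get $\Psi=zf$, where $f\in H^2(\T_L;\K)$ and $|f|^2=NL^{-3}$. The operators $A$ and $V$ act on $f$ only. So the $z^\perp$-component of the Schr\"odinger equation reads
$$
2\nabla\varphi\cdot\nabla f=cf,\qquad c:=z^\perp\cdot Uz-\Delta\varphi\in L^2(\T_L;\C).
$$
Since $|f|$ is constant, $\Re c=0$. Consider the rank one operator $\Pi(x):=(\cdot,f(x))_\K f(x)$. As a function with values in the Hilbert--Schmidt operators, it is continuous, belongs to $H^1$ and satisfies
$$
\nabla\varphi\cdot\nabla\Pi=(\Re c)\,\Pi=0.
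$$
Therefore, $\Pi$ is invariant under the smooth flow $\dot x=\nabla\varphi(x)$. This holds almost everywhere by the chain rule, and then everywhere by continuity.

Every trajectory starting at a point with $x^k\ne L/2$ modulo $L$ for all $k$ converges to the origin. Such points are dense, so $\Pi$ is constant. Thus, $\Psi=\xi(x)\otimes f(0)$ for some $\xi\in L^2(\T_L;\C^q)$, that is, the first particle is in the state $\xi$. By the antisymmetry, so is the second one. Then $\Psi$ is also symmetric in the first two particles, and $\Psi=0$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
Let $R$ be the above density and $R_\eb:=(1-\eb)R+\eb Nq^{-1}L^{-3}\Id$, $0<\eb<1$. These matrices have the same constant trace and are bounded in every $C^m$. By Theorems \ref{T1.main} and \ref{T1.reg}, they are represented by bounded potentials $U_\eb$. However, $\|U_\eb\|\to\infty$ as $\eb\to0$, for any choice of these potentials. Otherwise, the passage to the limit from section \ref{s5} would give a potential for $R$. So the dependence of our estimates on the smallest eigenvalue of the density cannot be removed.
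\end{remark}

\subsection{Open problems}
We finish with two questions which our method leaves open.

{\bf Problem 1.} Theorem \ref{T1.main} covers nowhere saturated densities, and Theorem \ref{T1.sat} deals with a density which is saturated everywhere. What happens if $\det R$ vanishes only at isolated points or on a surface? Estimate \eqref{4.key} controls the potential away from this set. We do not know the rate at which the potential may blow up near it.

{\bf Problem 2.} For a molecular ground state, does the field $B$ in the Kohn--Sham potential of Corollary \ref{C1.KS} stay bounded at infinity? Our estimates are local. The two eigenvalues of $R$ may decay at different exponential rates, in which case the spin becomes saturated at infinity. So this question is closely related to the previous one.

\end{document}
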